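# A maximal-function proof of the eigenvalue and heat kernel bounds for weighted fractional Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of J. Wang's theorem on the compactness, eigenvalues and heat kernel of $W(x)(-\Delta)^{\alpha/2}$. The key step is a pointwise inequality that bounds a sum of squares of eigenfunctions in terms of a Hardy–Littlewood maximal function. Only textbook results are used. The Markov property plays no role, so the proof covers all $0<\alpha<d$.

## 1. Introduction

### The theorem

Let $0<\alpha<d$. Let $W$ be a measurable function on $\mathbb R^d$ that is locally bounded and has a positive lower bound. Put
$$w=1/W,\qquad d\mu=w\,dx,\qquad \mathcal E(u)=\|(-\Delta)^{\alpha/4}u\|_2^2 .$$
Let $\dot H$ be the completion of $C_c^\infty(\mathbb R^d)$ in the norm $\mathcal E^{1/2}$. Let $A=W(-\Delta)^{\alpha/2}$ be the self-adjoint operator on $L^2(\mu)$ given by the closed form $\mathcal E$ with domain $\dot H\cap L^2(\mu)$. For $\alpha<2$ this is the operator $-L$ of [13].

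Functions are real, and $\|\cdot\|_r$ refers to Lebesgue measure. The letters $c,C$ denote positive constants that may change from line to line.

**Theorem.** *Suppose that $W(x)\ge c(1+|x|)^\beta$ with $\beta>\alpha$, and put $\theta=\min\{\beta/(2\alpha),1\}$.*

**(a)** *The resolvent and the semigroup of $A$ are compact. The eigenvalues satisfy $0<\lambda_1<\lambda_2\le\cdots$, and the ground state $\phi$ is bounded, continuous and strictly positive.*

**(b)** *For all $n\ge1$, we have $c\,n^{\alpha/d}\le\lambda_n\le C\,n^{\alpha/d}$.*

**(c)** *The operator $e^{-tA}$ has a continuous kernel $p_t$ with respect to $\mu$, and*
$$c\,t^{-d/\alpha}\le\sup_{x,y}\frac{p_t(x,y)}{\phi(x)^\theta\phi(y)^\theta}\le C\,t^{-d/\alpha}.$$
*The upper bound holds for all $t>0$, and the lower bound for $0<t\le1$.*

**(d)** *If instead $W(x)\le C(1+|x|)^\alpha$, then neither the resolvent nor the semigroup is compact.*

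In particular, for $W=(1+|x|)^\beta$ with $\beta\ge 0$, compactness holds exactly when $\beta>\alpha$.

### Previous results

Wang [13, Theorem 3.6, with Theorem 2.2(ii), Corollary 2.4 and Lemma 3.1] proved the theorem, apart from the continuity statements, under two further assumptions. These are $\alpha<2$ and $W\le C\exp(C(1+|x|)^{(\beta-\alpha)/\delta})$ for some $\delta>1$. Metafune and Spina [9] had treated power weights for $\alpha=2$.

Some parts are also known by other methods. The compactness criterion for $W=1+|x|^\beta$ is in Takeda, Tawara and Tsuchida [12], and [8, 10] contain later compactness results. The lower bound in (b) is a case of the Cwikel–Lieb–Rozenblum (CLR) inequality, for which Frank [5], following Rumin, gave a short proof.

These results do not give (c), and the only proof of (c) that I know is Wang's. It obtains the upper bound from weighted Nash inequalities for Markov semigroups [2], and the lower bound from Dirichlet heat kernel estimates for stable-like processes (see [4]).

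### What is new

Let $(\phi_n)$ be an orthonormal basis of eigenfunctions, and put $U^2=\sum_{\lambda_n\le\lambda}\phi_n^2$. We observe that
$$U^{d+\alpha}\le C\lambda^d\,\big(M(wU)\big)^{d-\alpha},$$
where $M$ is the centred Hardy–Littlewood maximal operator. A single absorption step, together with the inversion $x\mapsto x/|x|^2$, turns this into
$$\sum_{\lambda_n\le\lambda}\phi_n(x)^2\le C\lambda^{d/\alpha}h(x)^2,\qquad h(x)=(1+|x|)^{-\theta(d-\alpha)}. \tag{1}$$
Integrating (1) in $x$ gives the lower bound in (b). Integrating it in $\lambda$ gives the upper bound in (c). The two opposite bounds, and (d), come from rescaling one bump function.

The table shows what replaces each ingredient of [13].

| Purpose | In [13] | Here |
|---|---|---|
| Compactness | Super Poincaré inequalities and ultracontractivity | Hölder and Rellich |
| Positivity of $\phi$ | Dirichlet heat kernel estimates and regularity along a nest | Positivity of the Riesz kernel |
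| Decay of $\phi$ | Iterated convolution estimates | Not needed |
| Upper bound in (c) | Weighted Nash theory with a Lyapunov function | Estimate (1) |
| Lower bound in (c) | Dirichlet heat kernel estimates | One bump and Jensen's inequality |
| Eigenvalues | Two-sided heat trace bounds and a Tauberian argument | Estimate (1) and min–max |

The proof also removes both of Wang's further assumptions, keeping only the local boundedness of $W$. In particular it covers $2<\alpha<d$, where $\mathcal E$ is not a Dirichlet form.

### Textbook facts

Put $q=2d/(d-\alpha)$, with conjugate exponent $q'=2d/(d+\alpha)>1$. The Riesz potential is
$$IF=\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}e^{t\Delta}F\,dt=c_{d,\alpha}\,|\cdot|^{\alpha-d}*F .$$
Besides the spectral theorem and the min–max principle, we use two facts; see [1, Chapter 1] and [11, Chapters I, III and V].

* **Sobolev and Rellich.** The space $\dot H$ embeds continuously in $L^q$, and compactly in $L^2(B)$ for every ball $B$. Dually, if $F\in L^{q'}$, then $IF$ converges absolutely a.e., belongs to $\dot H$, and satisfies $\mathcal E(IF,v)=\int Fv\,dx$ for all $v\in\dot H$.
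* **Maximal theorem.** The operator $M$ is bounded on $L^{q'}$, and $|e^{t\Delta}F|\le MF$.

We also note that, by Hölder's inequality,
$$w\in L^{d/\alpha},\quad u\in L^2(w\,dx)\quad\Longrightarrow\quad wu\in L^{q'}. \tag{2}$$

## 2. The pointwise estimate

The following lemma is a variant of Hedberg's inequality [6]. Similar variants appear in [3, 7].

**Lemma.** *Let $F\in L^{q'}$ and $D=\int F\,IF\,dx$. Then $|IF|^{d+\alpha}\le C D^\alpha(MF)^{d-\alpha}$ a.e.*

*Proof.* Put $b(t)=\|e^{t\Delta/2}F\|_2$, so that $b(t)^2=\int F\,e^{t\Delta}F\,dx$. Since $\int|F|\,I|F|\,dx<\infty$, Fubini's theorem gives
$$\int_0^\infty t^{\alpha/2-1}b(t)^2\,dt=\Gamma(\alpha/2)\,D.$$
The Gaussian kernel of $e^{t\Delta/2}$ has $L^2$ norm $Ct^{-d/4}$, so $|e^{t\Delta}F|\le Ct^{-d/4}b(t)$.

In the definition of $IF$, use this bound for $t>T$, and use $|e^{t\Delta}F|\le MF$ for $t\le T$. The Cauchy–Schwarz inequality in $t$ gives
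$$|IF(x)|\le CT^{\alpha/2}MF(x)+CT^{-(d-\alpha)/4}D^{1/2}.$$
Now minimise over $T>0$. ∎

In the next proposition, $w$ is any weight with the stated properties.

**Proposition.** *Let $0<w\in L^{d/\alpha}$ satisfy $w(x)\le K|x|^{-2\alpha\sigma}$ for some $\sigma\in[0,1]$. Let $u_1,\dots,u_n$ be orthonormal in $L^2(w\,dx)$, with*
$$u_j=\lambda_jI(wu_j),\qquad 0<\lambda_j\le\lambda .$$
*Then $U=(\sum_j u_j^2)^{1/2}$ satisfies*
$$U(x)\le C\lambda^{d/(2\alpha)}|x|^{-\sigma(d-\alpha)}\quad\text{a.e.},$$
*where $C$ depends only on $d$, $\alpha$ and $K$.*

*Proof.* **Step 1: an inequality for $U$.** For a unit vector $a\in\mathbb R^n$, let $F=w\sum_j a_j\lambda_ju_j$. This lies in $L^{q'}$ by (2), and
$$IF=\sum_j a_ju_j,\qquad \int F\,IF\,dx=\sum_j\lambda_ja_j^2\le\lambda,\qquad |F|\le\lambda wU .$$
Apply the Lemma, and take the supremum over a countable dense set of unit vectors $a$. This gives
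$$U^{d+\alpha}\le C\lambda^d\,\big(M(wU)\big)^{d-\alpha}\quad\text{a.e.} \tag{3}$$

**Step 2: absorption, for $\sigma\le1/2$.** Put
$$f=wU\in L^{q'},\qquad \gamma=\sigma(d+\alpha),\qquad m(x)=\lambda^{d/(2\alpha)}|x|^{-\gamma}.$$
Since $0\le\gamma<d$, we have $Mm\le Cm$. Indeed, if $R\le|x|/2$, then $m\le Cm(x)$ on $B(x,R)$. If $R>|x|/2$, then $B(x,R)\subset B(0,3R)$, so the average of $|y|^{-\gamma}$ over $B(x,R)$ is at most $CR^{-\gamma}\le C|x|^{-\gamma}$.

We can therefore fix $\varepsilon=\varepsilon(d,\alpha)>0$ such that
$$\varepsilon Mm\le m/2,\qquad \varepsilon\|M\|_{L^{q'}\to L^{q'}}\le1/2 .$$
Multiplying (3) by $w^{d+\alpha}$ gives $f^{d+\alpha}\le Cm^{2\alpha}(Mf)^{d-\alpha}$. By Young's inequality, there is $B=B(d,\alpha,K)$ with
$$f\le\varepsilon Mf+Bm .$$
Let $g=(f-2Bm)_+\in L^{q'}$. Since $f\le g+2Bm$, we obtain
$$f\le\varepsilon Mg+2B\varepsilon Mm+Bm\le\varepsilon Mg+2Bm .$$
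Hence $g\le\varepsilon Mg$. It follows that $\|g\|_{q'}\le\frac12\|g\|_{q'}$, so $g=0$. Thus $f\le2Bm$, and $Mf\le Cm$. Inserting this in (3) proves the claim.

**Step 3: inversion, for $\sigma>1/2$.** We use the classical Kelvin transform. Put $x^*=x/|x|^2$ and
$$\tilde w(x)=|x|^{-2\alpha}w(x^*),\qquad \tilde u_j(x)=|x|^{\alpha-d}u_j(x^*).$$
Recall that $dy^*=|y|^{-2d}dy$ and $|x-y|=|x|\,|y|\,|x^*-y^*|$. The first identity shows that $\tilde w\in L^{d/\alpha}$ and that the $\tilde u_j$ are orthonormal in $L^2(\tilde w\,dx)$. The two together give
$$I(\tilde w\tilde u_j)(x)=c_{d,\alpha}|x|^{\alpha-d}\int|x^*-y^*|^{\alpha-d}(wu_j)(y^*)\,\frac{dy}{|y|^{2d}}=\lambda_j^{-1}\tilde u_j(x).$$
Finally, $\tilde w(x)\le K|x|^{-2\alpha(1-\sigma)}$, and $1-\sigma<1/2$. The case already proved therefore yields
$$|x|^{\alpha-d}U(x^*)\le C\lambda^{d/(2\alpha)}|x|^{-(1-\sigma)(d-\alpha)}.$$
This is the claim at the point $x^*$. ∎

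## 3. Proof of the theorem

### Part (a) and estimate (1)

**Compactness.** The weight $w$ is bounded, and it belongs to $L^{d/\alpha}$ because $\beta>\alpha$. By the Hölder and Sobolev inequalities,
$$\int_{|x|>R}u^2\,d\mu\le C\,\|w1_{\{|x|>R\}}\|_{d/\alpha}\;\mathcal E(u).$$
Taking $R=0$ shows that $\dot H\subset L^2(\mu)$ and $A\ge c>0$. Letting $R\to\infty$ and using Rellich's theorem shows that this embedding is compact. So the resolvent and the semigroup are compact.

By (2), $\mathcal E(I(wf),v)=\int fv\,d\mu$ for all $f\in L^2(\mu)$ and $v\in\dot H$. Hence $A^{-1}f=I(wf)$, and in particular
$$\phi_n=\lambda_nI(w\phi_n). \tag{4}$$

**Estimate (1).** We have $w(x)\le C\min\{1,|x|^{-2\alpha\theta}\}$. The Proposition, applied with $\sigma=0$ and with $\sigma=\theta$, gives (1) almost everywhere.

In particular, each $\phi_n$ is bounded, so $w\phi_n\in L^\infty\cap L^{q'}$. Since $|\cdot|^{\alpha-d}\in L^1+L^q$, the right side of (4) is continuous. We take this version of $\phi_n$. Then (1) and (4) hold everywhere.

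**The ground state.** A normalised eigenfunction $u$ for $\lambda_1$ maximises
$$\langle A^{-1}u,u\rangle_\mu=c_{d,\alpha}\iint|x-y|^{\alpha-d}u(x)u(y)\,d\mu(x)\,d\mu(y)$$
on the unit sphere of $L^2(\mu)$. If $u$ changed sign, $|u|$ would give a larger value. So $u$ has one sign, and by (4) it vanishes nowhere. Two such functions cannot be orthogonal. Hence $\lambda_1$ is simple, and we may take $\phi=\phi_1>0$. This proves (a).

As in [13], we now restrict the integral in (4) to $|y|\le1$, where $|x-y|\le1+|x|$. This gives $\phi(x)\ge c(1+|x|)^{\alpha-d}$, that is,
$$h\le C\phi^\theta. \tag{5}$$

### Part (b)

**Lower bound.** Since $2\theta>1$ and $\beta>\alpha$, we have $2\theta(d-\alpha)+\beta>d$. Thus $h\in L^2(\mu)$. Integrating (1) against $\mu$, with $\lambda=\lambda_n$, gives $n\le C\lambda_n^{d/\alpha}$.

**Upper bound.** Fix a nonzero $\psi\in C_c^\infty((0,1)^d)$. For an integer $k\ge1$, let $V_k$ be the span of the $k^d$ functions
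$$\psi(kx-z),\qquad z\in\{0,\dots,k-1\}^d.$$
Their supports are disjoint, so $\|\Delta^du\|_2= Ck^{2d}\|u\|_2$ for $u\in V_k$. Also $|\xi|^\alpha\le k^\alpha(1+|\xi/k|^{4d})$, and $W$ is bounded on the unit cube. By Plancherel's theorem,
$$\mathcal E(u)\le Ck^\alpha\|u\|_2^2\le Ck^\alpha\|u\|_{L^2(\mu)}^2,\qquad u\in V_k. \tag{6}$$
The min–max principle with $k=\lceil n^{1/d}\rceil$ gives $\lambda_n\le Cn^{\alpha/d}$.

### Part (c)

By (1) and (b), the series
$$p_t(x,y)=\sum_ne^{-\lambda_nt}\phi_n(x)\phi_n(y)$$
converges uniformly and in $L^2(\mu\otimes\mu)$. It is therefore a continuous kernel for $e^{-tA}$. By Cauchy–Schwarz,
$$p_t(x,y)^2\le p_t(x,x)\,p_t(y,y). \tag{7}$$

**Upper bound.** By (1), for every $t>0$,
$$p_t(x,x)=\int_0^\infty te^{-\lambda t}\sum_{\lambda_n\le\lambda}\phi_n(x)^2\,d\lambda\le Ct^{-d/\alpha}h(x)^2 .$$
Now apply (5) and (7).

**Lower bound.** Let $t\le1$ and $k=\lceil t^{-1/\alpha}\rceil$. Let $u$ be the function $\psi(k\,\cdot)$, normalised in $L^2(\mu)$. By (6), $t\,\mathcal E(u)\le C$. By Cauchy–Schwarz,
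$$\|u\|_{L^1(\mu)}^2\le\mu([0,1/k]^d)\le Ct^{d/\alpha}.$$
Jensen's inequality for the spectral measure of $u$, followed by (7), gives
$$c\le e^{-t\mathcal E(u)}\le\langle e^{-tA}u,u\rangle_\mu\le Ct^{d/\alpha}\sup_xp_t(x,x).$$
Since $\phi$ is bounded, the lower bound follows.

### Part (d)

For $R\ge1$, put $u_R=R^{(\alpha-d)/2}\psi(\cdot/R)$. Then $\mathcal E(u_R)=\mathcal E(\psi)$. On the support of $u_R$ we have $w\ge cR^{-\alpha}$, so $\|u_R\|_{L^2(\mu)}\ge c$.

The supports are disjoint along a rapidly increasing sequence of values of $R$. After normalising, we obtain an orthonormal sequence in $L^2(\mu)$ on which $\mathcal E$ is bounded. So the form domain does not embed compactly in $L^2(\mu)$. By the spectral theorem, neither the resolvent nor any $e^{-tA}$ is compact. ∎

## 4. Remarks

**The exponent $\theta$.** Inversion exchanges the exponents $\sigma$ and $1-\sigma$. Step 2 needs a nonnegative exponent, because the maximal function of a growing power is infinite. This is why $\beta/(2\alpha)$ is truncated at $1$ in the proof.

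**The CLR inequality.** We did not use this inequality, but it also follows from (3), whose proof needs only $w\in L^{d/\alpha}$. Raise (3) to the power $q/(d+\alpha)=q'/(d-\alpha)$ and integrate. The maximal theorem and Hölder's inequality give
$$\|U\|_q^{d+\alpha}\le C\lambda^d\big(\|w\|_{d/\alpha}\|U\|_q\big)^{d-\alpha}.$$
Since $U\in L^q$, we may cancel, and we conclude that
$$n=\int U^2w\,dx\le\|w\|_{d/\alpha}\|U\|_q^2\le C\lambda^{d/\alpha}\int w^{d/\alpha}\,dx.$$
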